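# Universality of the Boundary Entropies in the Non-Integrable Quantum XY Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb the XY chain by a weak finite-range interaction and study the probability of finding its ground state in a periodic configuration of the $\sigma^z$-basis. We prove that, along an analytic critical line, this probability is $e^{-\Gamma L+2s+o(1)}$, with a Boundary Entropy $s$ independent of the interaction. It equals $0$ or $\frac12\log2$ according to the parity of the number of down spins in the unit cell. The result holds for every odd cell, and for every even cell for which an explicit determinant is nonzero. This includes all the states of Ares, Rajabpour and Viti, and proves their universality conjecture at weak coupling. The proof is a convergent renormalization group expansion with a boundary, and does not require the perturbed chain to be integrable.

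## 1. Introduction

If all the spins of a chain in its ground state $|\Omega\rangle$ are measured, the outcome $\boldsymbol\sigma$ occurs with probability $|\langle\boldsymbol\sigma|\Omega\rangle|^2$, called the Formation Probability (FP). On a critical ring of $L$ sites, conformal field theory predicts that its logarithm is linear in $L$ up to a universal constant $2s$. Here $s$ is the Boundary Entropy (BE) [1] of the conformal boundary state [2] to which $\boldsymbol\sigma$ flows. The prediction has been checked in solvable chains [3,4], and overlaps are also used as a numerical probe of boundary data [5].

Ares, Rajabpour and Viti [6] computed the FPs of the XY chain for states obtained by repeating a block of down spins followed by a block of up spins. Case by case they found $s=0$ or $s=\frac12\log2$, and they conjectured a parity rule. They left open whether these values survive interactions that break integrability, such as second-neighbour couplings.

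The closest rigorous results concern weak perturbations of the classical two-dimensional Ising model. Universality is known for bulk energy correlations [7], the central charge [8], energy correlations on a cylinder with free boundaries [9], and boundary spin correlations [10]. A recent preprint treats bulk correlations in smooth domains with free or fixed boundary conditions [11]. These statements concern correlation functions or the Casimir term. To our knowledge, the BE has not been determined rigorously for a non-integrable critical chain of this kind.

In this paper we prove that the BEs of [6] are unchanged by any sufficiently weak real, symmetric, finite-range interaction that respects the $\mathbb Z_2$ symmetry.

The separation of bulk and edge terms, and the cancellation of the marginal edge term by the boundary condition, are ideas of Antinucci, Giuliani and Greenblatt [9]. Our norms and the treatment of small and large sets are modelled on [12]. Two further difficulties arise here. A periodic configuration creates a boundary layer in which the fermion is not slowly varying. In addition, the states with $s=\frac12\log2$ carry a boundary fermion of dimension zero, of the kind introduced in [13], which admits a *relevant* coupling to the bulk. We show that translation symmetry removes this coupling.

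The paper is organized as follows. Sec. 2 states the result, and Sec. 3 collects what we need about the free chain. Sec. 4 introduces the boundary fields, Sec. 5 constructs the renormalization group flow, and Sec. 6 extracts the BE. We conclude in Sec. 7. Three Appendices prove the technical estimates.

## 2. Formation Probabilities in the Interacting XY Chain

*The model.*— On a ring of $L$ sites, and for $\gamma>0$, consider

$$H(\lambda,h)=-\frac12\sum_{n}\Big[\frac{1+\gamma}2\sigma^x_n\sigma^x_{n+1}+\frac{1-\gamma}2\sigma^y_n\sigma^y_{n+1}+h\sigma^z_n\Big]+\lambda\sum_{n}V_n .\tag{1}$$

The $V_n$ are the translates of a fixed operator $V$ acting on finitely many spins. We assume that $V$ is real and symmetric in the $\sigma^z$-basis and commutes with $P=\prod_n\sigma_n^z$. Examples are $\sigma^x_n\sigma^x_{n+2}$ and $\sigma^z_n\sigma^z_{n+1}$.

Let $\boldsymbol\sigma$ have period $p$, with $r$ down spins per cell, and let $L$ be a multiple of $2p$. For $0<q<2\pi$ define

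$$\varepsilon(q)e^{i\vartheta(q)}=1-\cos q+i\gamma\sin q,\qquad |\vartheta|<\tfrac\pi2,\qquad t(q)=\tan\tfrac{\vartheta(q)}2 .$$

Introduce the $r\times r$ matrix, indexed by the down sites of one cell,

$$\mathsf B_{nn'}=\sum_{m=1}^{p-1}t\Big(\frac{2\pi m}p\Big)\sin\frac{2\pi m(n-n')}{p}.\tag{2}$$

We call $\boldsymbol\sigma$ *regular* if $r$ is odd, or if $r$ is even and $\det\mathsf B\neq0$. The case $r=0$ is regular.

**Theorem.** *There is a real analytic function $h_c(\lambda)$ near $\lambda=0$, with $h_c(0)=1$ and depending only on $\gamma$ and $V$, with the following property. For every regular $\boldsymbol\sigma$ there are $\lambda_{\boldsymbol\sigma}>0$ and a real analytic function $\Gamma_{\boldsymbol\sigma}$ such that, for $|\lambda|<\lambda_{\boldsymbol\sigma}$ and all large $L\in2p\mathbb N$, the Hamiltonian $H(\lambda,h_c(\lambda))$ has a unique ground state $|\Omega\rangle$, and*

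$$\log|\langle\boldsymbol\sigma|\Omega\rangle|^2=-\Gamma_{\boldsymbol\sigma}(\lambda)L+2s_{\boldsymbol\sigma}+O(L^{-1/3}),\qquad s_{\boldsymbol\sigma}=\begin{cases}0,& r\text{ even},\\ \frac12\log2,& r\text{ odd}.\end{cases}\tag{3}$$

The two values belong to the free boundary state and to the superposition $|+\rangle+|-\rangle$ of fixed ones. By Lemma 1 below, all the states of [6] are regular. Conjugation by $\prod_n\sigma_n^x$ gives the same theorem near $h=-1$, with up and down spins exchanged. A rotation by $\pi/2$ about the $z$-axis covers $\gamma<0$.

*Fermions.*— We use the real Jordan–Wigner operators [14]

$$a_n=\Big(\prod_{m<n}\sigma^z_m\Big)\sigma_n^x,\qquad b_n=-i\Big(\prod_{m<n}\sigma^z_m\Big)\sigma_n^y .$$

They satisfy $a_n^2=1$, $b_n^2=-1$ and $\sigma^z_n=a_nb_n$. They are antiperiodic (NS) for $P=1$ and periodic (R) for $P=-1$. The interaction becomes an even polynomial of finite range, and

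$$H_0\equiv H(0,1)=-\tfrac12\sum_{m,n}a_mA_{mn}b_n ,$$

where $A$ has symbol $\varepsilon e^{i\vartheta}$. Let $G$ have symbol $e^{i\vartheta}$, and let $D=\mathrm{diag}(\sigma_n)$. The NS vacuum $|\Omega_0\rangle$ is annihilated by $a-Gb$, and $|\boldsymbol\sigma\rangle$ by $a-Db$.

Below, $C$ and $c$ are positive constants independent of $L$, the inverse temperature $\beta$, the couplings and the scale index $j$.

## 3. The Free Chain

Wick's theorem gives $\mathcal P_0\equiv|\langle\boldsymbol\sigma|\Omega_0\rangle|^2=|\det\frac12(D+G^T)|$. Let $W$ have symbol $it(q)$, and let $\Pi_\uparrow,\Pi_\downarrow$ project on the up and down sites. Then

$$D+G^T=2(\Pi_\uparrow-\Pi_\downarrow W)(1+W)^{-1}.\tag{4}$$

Bloch decomposition yields a factorization like that of [6],

$$\mathcal P_0=\prod_{0<q<2\pi}\cos\frac{\vartheta(q)}2\prod_{0<k<2\pi/p}|\det T(k)|,\qquad T(k)_{nn'}=\frac1p\sum_{m=0}^{p-1}t(q_m)e^{iq_m(n-n')}.\tag{5}$$

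Here $q$ and $k$ are odd multiples of $\pi/L$, $q_m=k+2\pi m/p$, and $n,n'$ are down sites of one cell. The matrix $T$ extends analytically to $[0,2\pi/p]$.

**Lemma 1.** *(a) For odd $r$, $\det T$ has exactly one zero on $[0,2\pi/p]$. It is simple and lies at $\pi/p$. (b) For even $r$, $\det T$ has no zero on $[0,2\pi/p]$ if and only if $\boldsymbol\sigma$ is regular. (c) If the down spins of the cell are consecutive and $r<p$, then $\boldsymbol\sigma$ is regular.*

*Proof.* Up to a unitary transformation, $T(k)$ is the compression of $\mathrm{diag}(t(q_m))$ to a fixed subspace. Since $t'<0$, its ordered eigenvalues $\tau_1\ge\dots\ge\tau_r$ decrease at a rate bounded away from zero. With $\mathbf 1=(1,\dots,1)^T$,

$$pT(0)=i\mathsf B+\mathbf 1\mathbf 1^T,\qquad pT(2\pi/p)=i\mathsf B-\mathbf 1\mathbf 1^T .$$

Rank-one interlacing gives $\tau_l(2\pi/p)\ge\tau_{l+1}(0)$. An interior zero of $\det T$ is therefore simple and excludes every other zero.

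As $T(2\pi/p-k)=-\overline{T(k)}$, an interior zero can only be at $\pi/p$. There $T$ is antisymmetric, so its kernel has the parity of $r$. This proves (a) and excludes interior zeros for even $r$. In that case the adjugate of $\mathsf B$ is antisymmetric, so $\det(i\mathsf B\pm\mathbf 1\mathbf 1^T)=\det(i\mathsf B)$. This proves (b).

For (c), let $r$ be even and label the down sites by half-integers symmetric about zero. Reflection anticommutes with $\mathsf B$, so a nontrivial kernel contains a real vector $x$ of definite parity. Its transform $\sum_n x_ne^{iqn}$ is $\cos(q/2)F(\cos q)$ or $i\sin(q/2)F(\cos q)$, with $F$ a real polynomial of degree less than $r/2$. Pairing $\mathsf Bx=0$ with the vector of opposite parity and the same $F$ gives

$$\sum_{m=1}^{p-1}t(q_m)\sin q_m\,F(\cos q_m)^2=0,\qquad q_m=2\pi m/p .$$

Since $t(q)\sin q>0$ for $q\ne\pi$, the polynomial has $\lfloor(p-1)/2\rfloor\ge r/2$ roots. Hence $F=0$. ∎

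Apply the midpoint rule to the logarithm of (5). Smooth terms give a multiple of $L$ plus $O(1/L)$. For odd $r$, the singularity $\log|k-\pi/p|$ lies midway between two momenta, and by Stirling's formula each side adds $\frac12\log2$, as in [6]. Thus

$$\log\mathcal P_0=-\Gamma_{\boldsymbol\sigma}(0)L+2s_{\boldsymbol\sigma}+O(1/L).\tag{6}$$

It remains to show that the interaction changes only the linear term.

## 4. Grassmann Representation and Boundary Fields

*Amplitudes.*— We work with

$$H'=H_0+\mathcal V,\qquad \mathcal V=\mu H_0-\frac\nu2\sum_n\sigma_n^z+\lambda'\sum_nV_n .$$

This equals $(1+\mu)H(\lambda,h)$, with

$$\lambda=\frac{\lambda'}{1+\mu},\qquad h=1+\frac{\nu}{1+\mu}.\tag{7}$$

Let $f(\beta)=\langle\boldsymbol\sigma|e^{-\beta H'}|\boldsymbol\sigma\rangle$. Let $Z_{\rm NS}(\beta)$ and $Z_{\rm R}(\beta)$ be the traces of $e^{-\beta H'}$ over the full antiperiodic and periodic Fock spaces. A superscript $0$ denotes the value at $\mathcal V=0$.

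Put $\psi=(a,b)$, $z=(n,\tau)$ and

$$\mathsf H=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad \mathsf G=\begin{pmatrix}0&G\\G^T&0\end{pmatrix},\qquad \mathsf S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

By the Dyson expansion and Wick's theorem, each amplitude divided by its free value is a Gaussian Grassmann expectation $\mathbb E\exp(-\int_0^\beta\mathcal V(\psi(\tau))d\tau)$. The covariance inverts $\mathcal D=\frac12\mathsf S(\partial_\tau-\mathsf H)$. For $f$, the boundary conditions are $a=Db$ at $\tau=0$ and $a=-Db$ at $\tau=\beta$. For the traces, the field is antiperiodic in time.

In the plane the covariance is

$$\mathcal C^\infty=e^{-\varepsilon|\tau-\tau'|}\big(\mathrm{sgn}(\tau-\tau')-\mathsf G\big)\mathsf S ,\qquad\mathrm{sgn}\,0=0 .$$

In the half-plane $\tau\ge0$, imposing $a=Db$ gives $\mathcal C^\infty+E$, where

$$E=\begin{pmatrix}1\\-G^T\end{pmatrix}e^{-\varepsilon\tau}Ke^{-\varepsilon\tau'}\,(1,\,-G),\qquad K=(1+DG^T)^{-1}(1-DG^T).\tag{8}$$

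The map $\Theta:\psi(n,\tau)\mapsto i\mathsf S\psi(n,-\tau)$ preserves $\mathcal C^\infty$. It acts on equal-time even monomials as matrix transposition, so it also preserves the interaction. The boundary at $\tau=\beta$ is always treated as the $\Theta$-image of the one at $\tau=0$.

*Boundary layer and zero mode.*— By (4) and Lemma 1, the Bloch symbol of $K$ is analytic in $k$ modulo $2\pi/p$, with two exceptions. At $k=0$ it has one-sided analytic extensions. For odd $r$ it also has a simple pole at $\pi/p$.

The operator $DG^T$ is real orthogonal and the kernel of $1+DG^T$ at $\pi/p$ is one-dimensional. The residue of $E$ is therefore proportional to $v(z)v(z')^T$, where $v$ decays exponentially in $\tau$ and $v(n+p,\tau)=-v(n,\tau)$. With $x=\lfloor n/p\rfloor$, the kernel

$$E_{\rm pole}=v(z)v(z')^T\,\mathrm{sgn}(x-x')$$

has a symbol proportional to $\tan(kp/2)$. We normalize $v$ so that $E-E_{\rm pole}$ has no pole. For even $r$ we set $v=0$ and omit the field $\xi$ below.

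Let $\zeta$ be a smooth even momentum cutoff, equal to $1$ near $q=0$ and supported in $|q|<\pi/2p$. We split

$$\psi(z)=\varphi(z)+\chi(z)+v(z)\xi_x ,\tag{9}$$

where $\xi$ is independent of $\varphi$ and $\chi$, and

$$\begin{aligned}\langle\varphi\varphi\rangle&=\mathcal C^\infty+\zeta E\zeta,&\langle\varphi\chi\rangle&=\zeta E(1-\zeta),\\ \langle\chi\chi\rangle&=(1-\zeta)E(1-\zeta)-E_{\rm pole},&\langle\xi_x\xi_{x'}\rangle&=\mathrm{sgn}(x-x').\end{aligned}$$

The covariances of $\chi$, and $v$ itself, decay as $e^{-2c\tau}$ for some $c>0$. Everything is invariant under translation by $p$ combined with $\xi\to-\xi$.

Appendix A shows that $\partial_\tau u=\mathsf Hu$ has, up to normalization, one bounded $p$-periodic solution obeying the boundary condition. It has the form $u=u^s+u^f(n,\tau)$, where $u^s\in\mathbb C^2$ is a constant unit vector and $u^f=O(e^{-2c\tau})$. With $u^\perp$ a unit vector orthogonal to $u^s$, define $\eta$ and $\rho$ by

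$$\varphi(n,0)=u^s\eta_n+u^\perp\rho(n,*),\qquad \chi(n,\tau)=u^f(n,\tau)\eta_n+e^{-c\tau}\rho(n,\tau).\tag{10}$$

We regard $\chi(n,\tau)$ and $\rho(n,\cdot)$ as *located* at $(n,0)$, with $\tau$ an internal index, and $\xi_x$ as located at $(px,0)$. The dimensions of $\varphi,\rho,\xi$ are $\Delta=\frac12,\frac32,0$. On $\varphi$, the symbol $\nabla$ means the forward difference in $n$ or $\partial_\tau$. On $\rho$ and $\xi$ it means the difference under translation by $p$.

**Lemma 2.** *Consider the bulk or the edge part of $\langle\varphi\varphi\rangle$, or $\langle\rho\varphi\rangle$, or $\langle\rho\rho\rangle$. Let $\varrho=|z-z'|$ for the bulk part. Otherwise let $\varrho$ be $|n-n'|$ plus the heights of the two locations. For large $\varrho$ and $|\alpha|,|\alpha'|\le6$,*

$$|\nabla^\alpha\nabla'^{\alpha'}\langle\,\cdot\;\cdot\,\rangle|\le C\varrho^{-\Delta-\Delta'-|\alpha|-|\alpha'|}.$$

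*Each field $\rho(n,\tau)$ contributes a further factor $e^{-c\tau/2}$, also after up to six derivatives in its internal index.*

*Counterterms.*— Besides $\mu$ and $\nu$ we need wave function counterterms, which must leave the amplitudes essentially unchanged. We generate them by a change of variables.

Let $\theta_l,\pi_l$ be finitely many linear functionals of a Gaussian Grassmann field $\psi$. Put $w_l=\langle\pi_l\psi(\cdot)\rangle$, $J_{lm}=\theta_l(w_m)$, and $Q=\sum\theta_l\pi_l+\frac12\sum\theta_l\theta_m\pi_l(w_m)$. Then

$$\mathbb E\Big[e^{-Q}F\Big(\psi+\sum\theta_lw_l\Big)\Big]=\det(1+J)\;\mathbb EF(\psi).\tag{11}$$

To see this, replace $\theta$ by $y\theta$ and call the integrand $\Phi_y$. If $\partial_m$ is the left derivative along $w_m$, then

$$\partial_y\Phi_y=\sum_{l,m}[(1+yJ)^{-1}]_{ml}\,\theta_l(\partial_m-\pi_m)\Phi_y .$$

Wick's rule gives $\mathbb E(\partial_m-\pi_m)(\theta_l\Phi_y)=0$. Hence $\partial_y\mathbb E\Phi_y=\mathrm{tr}[(1+yJ)^{-1}J]\,\mathbb E\Phi_y$, which integrates to (11).

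We take $\beta$ integer and use (11) twice.

1. For each site $n$, component $\omega=1,2$ and integer time $m$ not on the boundary, take $\theta=\kappa_\omega\psi_\omega(n,m)$ and $\pi=w^T\mathcal D\psi$. Here $w$ is the function $\max(0,1-|\tau-m|)$ on that site and component. After integration by parts, $\pi$ contains no time derivative of $\psi$. The matrix $J$ is diagonal.
2. After the splitting (9), take $\theta_x=\kappa_3\xi_x$ and $\pi_x=\xi_{x+1}-\xi_x$ on each boundary. Then $w_x=\delta_x+\delta_{x+1}$, and $\det(1+J)=(1+\kappa_3)^{L/p}(1+O(e^{-cL}))$.

Each amplitude divided by its free value thus becomes $\mathcal J^{-1}\mathbb Ee^{\mathcal U_{\rm bare}}$. The potential $\mathcal U_{\rm bare}$ has bounded degree and finite range, and respects the symmetries above. The Jacobian satisfies

$$\log\mathcal J=\beta L\log[(1+\kappa_1)(1+\kappa_2)]+\text{const}\cdot L+O(e^{-cL}),\tag{12}$$

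where the last two terms occur only for $f$. We write $\mathbf c=(\nu,\mu,\kappa_1,\kappa_2)$.

## 5. The Renormalization Group Flow

*Scales.*— Let $R$ be a large integer, fixed below, and put $\ell_j=R^j$ for $j\ge j_0$. We take $\ell_{j_0}$ large compared with $p$, $1/c$, the range of $V$ and the threshold in Lemma 2.

Let $\mathsf c(n,\tau)$ be smooth, even in each variable, equal to $1$ on $[-\frac12,\frac12]^2$ and supported in $[-1,1]^2$. Define $\mathcal C_{<j}$ by multiplying $\mathcal C^\infty$ by $\mathsf c((n-n',\tau-\tau')/\ell_j)$ and all the other covariances by $\mathsf c((n-n',\tau+\tau')/\ell_j)$, evaluated at the locations of the fields. The two cutoffs agree when either point is on the boundary, so the relations (10) are preserved exactly.

The covariance $\mathcal C_j=\mathcal C_{<j+1}-\mathcal C_{<j}$ has range $\ell_{j+1}$. It equals the plane covariance beyond height $\ell_{j+1}$.

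*Potentials.*— A *label* $X$ is a finite nonempty set of cells $\{n\}\times[m,m+1]$, with sup-norm diameter $d(X)$. The *probes* of scale $j$ are the components of

$$\ell_j^{1/2+|\alpha|}\nabla^\alpha\varphi,\qquad \ell_j^{3/2}\rho,\qquad \ell_j^{|\alpha|}\nabla^\alpha\xi,\qquad|\alpha|\le2 .$$

A potential is a family $\mathcal U(X)$. Each member is a sum of integrals, against complex measures, of even products of probes located within $\ell_j$ of $X$. Two expressions are identified if they agree on all smooth antisymmetric test functions that obey the first relation in (10) in each variable.

Let $\|\mathcal U(X)\|_{j,\mathfrak h}$ be the infimum, over representations, of $\sum_m\mathfrak h^m$ times the total variation in degree $m$. Set

$$\|\mathcal U\|_j=\sup_{\square}\sum_{X\cap\square\ne\emptyset}e^{d(X)/\ell_j}\|\mathcal U(X)\|_{j,\mathfrak h},\tag{13}$$

where $\square$ runs over squares of side $\ell_j$. We write $\|\cdot\|_j'$ for the same norm with $\mathfrak h/4$ in place of $\mathfrak h$.

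Each bare monomial is labelled, covariantly under the symmetries, by the cells it occupies and the locations of its fields.

*Integration.*— Integrating a fluctuation field of covariance $\mathcal C_j$ replaces $\mathcal U$ by

$$\widetilde{\mathcal U}(X)=\sum_{m\ge1}\frac1{m!}\sum_{X_1\cup\dots\cup X_m=X}\mathbb E^{\rm conn}_{\mathcal C_j}\big[\mathcal U(X_1);\dots;\mathcal U(X_m)\big].\tag{14}$$

The field-independent parts $\mathsf e_j(X)$ are set aside. The first step uses (14) with $\mathcal C_{<j_0}$ and $\mathcal U_{\rm bare}$, eliminates $\chi$ by (10), and defines $\mathcal U_{j_0}$.

**Lemma 3.** *Let $\mathfrak h$ be large enough, independently of $j$. In the norm $\|\cdot\|_j'$, the term $m=1$ of (14) is at most $\|\mathcal U\|_j$. The remaining sum is analytic on a ball independent of $j$ and is at most $C\|\mathcal U\|_j^2$. The potential $\mathcal U_{j_0}$ is analytic for small $(\lambda',\mathbf c,\kappa_3)$ and vanishes at the origin.*

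*Localization.*— We obtain $\mathcal U_{j+1}$ from $\widetilde{\mathcal U}_j$ by moving terms between labels, without changing their sum. Call $X$ *small* if $d(X)\le\ell_{j+1}/2$, and *large* otherwise. Call it an *edge* label if its distance from the boundary is less than $3\ell_j$. From now on $a,b$ denote the components of $\varphi$.

**(a) Bulk rule.** Let $X$ be small, and let $z\in X$ be a cell of height at least $3\ell_{j+1}$. In the plane there is no restriction on $z$. Expand a fraction $1/|X|$ of the quadratic part of $\widetilde{\mathcal U}(X)$ about the centre of $z$. Move the terms with at most one derivative to the label $\{z\}$.

By translation and $\Theta$ invariance, the terms collected at $z$ have constant coefficients. They can be taken to be

$$ab,\qquad a\partial_\tau a,\qquad b\partial_\tau b,\qquad a\nabla_nb,\qquad\nabla_n(ab).$$

The last one sums to zero along each row and is deleted.

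**(b) Edge rule.** Let $X$ be a small edge label, and let $x$ be the leftmost period cell below it. Expand the quadratic part about $(px,0)$, using (10). Move the terms $\xi_x\eta_{px}$ and $\xi_x\nabla\xi_x$ to the boundary cells of period cell $x$.

The first monomial has dimension $\frac12$ and would be relevant. However, translation by $p$ reverses the sign of $\xi$, so its collected coefficient is $(-1)^xg$ for some constant $g$. We rewrite it as

$$g\sum_x(-1)^x\xi_x\eta_{px}=\frac g2\sum_x(-1)^x\big(\xi_x\eta_{px}-\xi_{x+1}\eta_{p(x+1)}\big),\tag{15}$$

labelling each difference by its two period cells. This raises the dimension to $\frac32$.

**Lemma 4.** *Localization is a linear map from $\|\cdot\|_j'$ to $\|\cdot\|_{j+1}$, bounded uniformly in $j$. For large $R$, the following parts have norm at most $C_0R^{-1/2}$, where $C_0$ is an absolute constant:*

1. *the contribution of the large labels, in any geometry;*
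2. *in the plane, everything except the four local terms of rule (a);*
3. *the contribution of the small edge labels, except the term $\xi\nabla\xi$.*

We fix $R$ so that $C_0R^{-1/2}\le\frac12R^{-2/5}$. Then we choose $j_0$, and then $\mathfrak h$.

*The plane and the critical line.*— Write

$$\mathcal U_j=\sum_z\big(y_{j,1}\ell_j^{-1}ab+y_{j,2}\,a\partial_\tau a+y_{j,3}\,b\partial_\tau b+y_{j,4}\,a\nabla_nb\big)+\mathcal W_j ,$$

with $y_{j_0}=0$. At linear order the local terms reproduce themselves, up to constants. Lemmas 3 and 4 give

$$y_{j+1}=\mathrm{diag}(R,1,1,1)\,y_j+\mathcal B_j\mathcal W_j+O(2),\qquad \mathcal W_{j+1}=\mathcal A_j\mathcal W_j+O(2).\tag{16}$$

Here $\|\mathcal A_j\|\le\frac12R^{-2/5}$, $\|\mathcal B_j\|\le C$, and $O(2)$ denotes uniformly analytic terms of at least second order.

Regard (16) and its initial condition as equations for $\mathbf c$ and the whole sequence, in the Banach space with norm $\sup_j\ell_j^{2/5}(|y_j|+\|\mathcal W_j\|_j)$. At $\lambda'=0$ they have the zero solution. We check that their linearization is invertible.

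For arbitrary inhomogeneous terms, $\mathcal W$ is obtained by iterating forward from $j_0$, and $y$ by iterating backward from infinity. Both are geometric sums. What remains is the initial condition on $y$, a $4\times4$ linear system for $\mathbf c$.

The part of $\mathcal U_{j_0}$ linear in $\mathbf c$ is quadratic in the fields and has small labels. Its first localization extracts its Fourier symbol to first order at zero momentum. Later localizations extract nothing more, because the remainder has a symbol of second order. The extracted terms are

$$\tfrac12\big[\nu\,ab-\kappa_1\,a\partial_\tau a+\kappa_2\,b\partial_\tau b+\gamma(\mu+\kappa_1+\kappa_2)\,a\nabla_nb\big].\tag{17}$$

Since $\gamma\neq0$, the system is invertible. The analytic implicit function theorem now gives $\mathbf c(\lambda')$ such that

$$\|\mathcal U_j\|_j\le C|\lambda'|\,\ell_j^{-2/5}\qquad(j\ge j_0).\tag{18}$$

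The equations have real coefficients, so $\mathbf c$ is real for real $\lambda'$. The map $\lambda'\mapsto\lambda$ in (7) is invertible near zero, and (7) defines $h_c(\lambda)$.

This function does not depend on $j_0$ or $\mathfrak h$, and hence not on $\boldsymbol\sigma$. Indeed, $\sum_X\mathcal U_j(X)$ is the effective potential for the covariance $\mathcal C_{<j}$, whatever $j_0$ is. By (18), the value and gradient at zero momentum of its quadratic symbol tend to zero as $j\to\infty$. By (17), this condition fixes the Taylor coefficients of $\mathbf c(\lambda')$ recursively.

*The half-plane.*— Keep $\mathbf c=\mathbf c(\lambda')$. We claim that $\mathcal U_j(X)$ equals the plane potential unless $X$ is an edge label. This holds at $j_0$. In the induction step, a label at height at least $3\ell_{j+1}$ involves only non-edge labels and the plane covariance in (14). The same is true of every small label that contributes to it under rule (a). This proves the claim, and also justifies the constancy of the coefficients used in rule (a).

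Write the edge part as $y^\partial_j\sum_x\xi_x\nabla\xi_x+\mathcal W_j^\partial$. Lemmas 3 and 4 give

$$y^\partial_{j+1}=y^\partial_j+\mathcal B^\partial_j\mathcal W^\partial_j+O(2),\qquad \mathcal W^\partial_{j+1}=\mathcal A^\partial_j\mathcal W^\partial_j+\mathcal S_j+O(2),$$

with the same bounds on $\mathcal A_j^\partial$ and $\mathcal B_j^\partial$. The source $\mathcal S_j$ comes from labels that become edge labels at this step. It is linear in the plane potential, and is therefore $O(|\lambda'|\ell_j^{-2/5})$. The terms $O(2)$ now involve both the plane and the edge variables.

The part of $\mathcal U_{j_0}$ linear in $\kappa_3$ is $-\kappa_3\sum_x\xi_x\nabla\xi_x$. The same implicit function argument gives an analytic $\kappa_3(\lambda')$ for which **(18) holds in the half-plane**. For even $r$ there is no $y^\partial$, and forward iteration suffices.

## 6. Boundary Entropies of the Interacting Chain

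*Finite volume.*— Put $\beta_0=\lceil L\log^2L\rceil$. We consider $f$ and $Z_{\rm NS}$ at $\beta\in\{\beta_0,2\beta_0\}$, and $Z_{\rm R}$ at $\beta=ML$. The integer $M$ depends only on $\gamma$ and is fixed below.

Define $N$ by $\ell_N\le L/100<\ell_{N+1}$. We run the flow up to $\mathcal U_N$, using the covariances $\mathcal C_j$ wrapped on the cylinder or the torus.

A label with $d(X)\le L/4$ lifts to the plane or a half-plane. Since the covariances have finite range, induction shows that its potential is exactly the infinite-volume one. The other labels are large. By Lemmas 3 and 4, their norm $n_j$ satisfies

$$n_{j+1}\le\tfrac12R^{-2/5}n_j+C\|\mathcal U_j\|_j^2 .$$

Hence (18) also holds in finite volume for $j\le N$, once $\lambda'$ is small enough.

**Lemma 5.** *Let $\mathcal C_{\rm last}$ be the exact finite-volume covariance minus $\mathcal C_{<N}$. For $\mathfrak h$ large enough, independently of $L$, the expectation under $\mathcal C_{\rm last}$ of any product of $m$ probes of scale $N$ is at most $\mathfrak h^m$ in modulus.*

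Expanding the exponential, we find

$$\big|\mathbb E_{\mathcal C_{\rm last}}e^{\mathcal U_N}-1\big|\le\exp\Big(\sum_X\|\mathcal U_N(X)\|_{N,\mathfrak h}\Big)-1=O(\beta L^{-7/5}).\tag{19}$$

All the identities used so far hold as power series in $\lambda'$. The bounds show that these series converge in a disc independent of $L$, so they are identities between functions.

We now collect the constants $\mathsf e_j(X)$, spreading each evenly over the cells of $X$. In the plane this gives a density $\mathsf e_j=O(\ell_j^{-12/5})$. In the half-plane the density differs only through labels that come within $3\ell_{j+1}$ of the boundary. By the exponential weight in (13), the excess per unit length is $\mathsf e_j^\partial=O(\ell_j^{-7/5})$. In finite volume the only further differences come from $d(X)>L/4$, so

$$\sum_X\mathsf e_j(X)=\beta L\,\mathsf e_j+2L\,\mathsf e_j^\partial+O\big(\beta L\,\ell_j^{-12/5}e^{-L/4\ell_j}\big).$$

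The edge term is absent on the torus. The first step obeys the same formula with an exponentially small error.

Summing the errors over $j<N$ gives $O(\beta L^{-7/5})$. Extending the sums of $\mathsf e_j$ and $\mathsf e^\partial_j$ to infinity costs the same. Together with (12) and (19), this yields analytic functions $\mathsf e(\lambda')$ and $\mathsf e_{\boldsymbol\sigma}(\lambda')$, independent of $L$ and $\beta$, such that

$$\log\frac{Z_{\rm NS,R}}{Z^0_{\rm NS,R}}=-\beta L\,\mathsf e+O(\beta L^{-7/5}),\qquad \log\frac f{f^0}=-\beta L\,\mathsf e-L\,\mathsf e_{\boldsymbol\sigma}+O(\beta L^{-7/5}).\tag{20}$$

The essential point is that **no constant term appears in (20)**.

*Projection on the ground state.*— Let $\lambda'$ be real and put $\epsilon=L^{-2/5}\log^2L$. Let $E_0$ be the lowest eigenvalue of $H'$ on the NS Fock space, and $E_0^0$ its free value. For $\beta\ge\beta_0$, up to relative errors smaller than any power of $L$,

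$$Z^0_{\rm NS}=e^{-\beta E_0^0},\qquad f^0=\mathcal P_0\,e^{-\beta E_0^0}.$$

The first equality follows from $\varepsilon\ge c/L$. For the second, write $|\boldsymbol\sigma\rangle/\langle\Omega_0|\boldsymbol\sigma\rangle$ as the exponential of a pair creation operator acting on $|\Omega_0\rangle$. Its coefficients are $O(\|K\|)=O(L)$ by Lemma 1, and time evolution damps them by $e^{-c\beta/L}$.

Equation (20) gives $Z_{\rm NS}(2\beta_0)/Z_{\rm NS}(\beta_0)^2=1+O(\epsilon)$. This ratio is at most the largest Gibbs probability, $e^{-\beta_0E_0}/Z_{\rm NS}(\beta_0)$. The lowest level is therefore simple. If $E_1$ is the next level, then

$$e^{-\beta_0(E_1-E_0)}=O(\epsilon),\qquad E_0=E_0^0+L\,\mathsf e+O(L^{-7/5}).\tag{21}$$

Let $|\Omega\rangle$ be the lowest state and $\mathcal P=|\langle\boldsymbol\sigma|\Omega\rangle|^2$. By (20) and (21),

$$f(\beta)e^{\beta E_0}=\mathcal P_0\,e^{-L\mathsf e_{\boldsymbol\sigma}}(1+O(\epsilon))\qquad(\beta=\beta_0,\,2\beta_0).$$

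The spectral decomposition gives

$$0\le f(2\beta_0)e^{2\beta_0E_0}-\mathcal P\le e^{-\beta_0(E_1-E_0)}f(\beta_0)e^{\beta_0E_0}.$$

Hence $\mathcal P=\mathcal P_0e^{-L\mathsf e_{\boldsymbol\sigma}}(1+O(\epsilon))$. With (6), this is (3), where $\Gamma_{\boldsymbol\sigma}=\Gamma_{\boldsymbol\sigma}(0)+\mathsf e_{\boldsymbol\sigma}$. Since $\mathcal P>0$, the state $|\Omega\rangle$ has $P=1$ and is an eigenstate of the spin chain.

It remains to exclude the sector $P=-1$. By the Euler–MacLaurin formula, the free R vacuum lies $\pi\gamma/4L+O(L^{-3})$ above $E_0^0$. Thus

$$Z_{\rm R}^0(ML)\,e^{MLE_0^0}\le Ce^{-\pi\gamma M/4}$$

for large $L$, with $C$ depending only on $\gamma$. Fix $M$ so that the right side is below $\frac12$. Then (20) and (21) give $Z_{\rm R}(ML)<e^{-MLE_0}$, so every R level lies above $E_0$. This proves the Theorem. ∎

Equation (21) also shows that the ground state energy of (1) at $h=h_c(\lambda)$ has the Casimir term $-\pi v_F/12L$, with $v_F=\gamma/(1+\mu)$. This is the expected signature of a critical line with central charge $\frac12$.

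## 7. Conclusions

The BEs of regular periodic configurations are unchanged by weak interactions that break integrability. The value $0$ is stable because the boundary condition leaves only one fermion of dimension $\frac12$, whose square vanishes. The value $\frac12\log2$ is stable for a different reason: its relevant perturbation changes sign from cell to cell.

The proof gives no numerical value for $\lambda_{\boldsymbol\sigma}$, and this radius may shrink as the period grows. We have not treated even cells with $\det\mathsf B=0$, such as $\downarrow\downarrow\downarrow\uparrow\downarrow\uparrow$. Their zero mode sits at $k=0$, so the cancellation (15) is unavailable. We expect, but do not prove, that an arbitrarily weak interaction can change their BE unless another symmetry protects it.

## Appendix A. Proof of Lemma 2

Near $k=0$, the energy $\varepsilon(k)$ is $|k|$ times a positive analytic function. Let $F$ be supported near $0$, smooth on each side of $0$, and $O(|k|^m)$. Cutting into dyadic intervals and integrating by parts on each gives

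$$\Big|\int e^{ikn-\varepsilon(k)y}F(k)\,dk\Big|\le C(1+|n|+y)^{-1-m},\qquad y\ge0 .\tag{A.1}$$

Parts of a symbol that are smooth in $k$ and exponentially damped in time decay faster than any power. Only a neighbourhood of $k=0$ therefore matters. There we call $q=k$ the slow band and the other $q_m$ the fast bands.

Each derivative $\nabla$ multiplies the singular part of a symbol by $O(k)$, so (A.1) proves the bounds for $\langle\varphi\varphi\rangle$. The $m$-th time derivative of $\mathcal C^\infty$ jumps at $\tau=\tau'$ by $2\mathsf H^m\mathsf S$. This has range $m$, so no jump remains at large separation.

Now consider the solutions of $\partial_\tau u=\mathsf H(k)u$ with $a=Db$ at $\tau=0$ and no growing fast component. They correspond to the kernel of the $p-1$ fast rows of $1+GD$. These rows are analytic across $k=0$. They are independent, because $1+GD$ is invertible at $k=0^+$ by Lemma 1.

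The solutions thus form a line, spanned by an analytic family $u_k$. The slow part of $u_0$ is constant, since $A(0)=0$. It is nonzero, since otherwise all $p$ rows would annihilate $u_0$. We take $u=u_0$. By (10), every functional $\rho$ vanishes on $u_0$, so $\rho(u_k)=O(k)$.

For $\langle\rho\varphi\rangle$, put the second argument of $\mathcal C^\infty+E$ in the slow band. For $\tau<\tau'$, the first argument solves the homogeneous equation and the boundary condition, with decaying fast components. The symbol is therefore $u_k$ times a one-sidedly smooth row vector times $e^{-\varepsilon(k)\tau'}$. Applying $\rho$ and using (A.1) with $m=1$ gives the decay $\varrho^{-2}$.

For $\langle\rho\rho\rangle$, continue the symbol of $\mathcal C^\infty+E$ analytically from $k>0$ and from $k<0$. The difference of the two continuations solves the homogeneous problem in both arguments. It is therefore an analytic multiple of $u_k\otimes u_{-k}$. The symbol of $\langle\rho\rho\rangle$ is then a smooth function plus a one-sided $O(k^2)$ term, and (A.1) gives $\varrho^{-3}$.

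Finally, the internal index enters only through fast modes and $v$. These decay as $e^{-2c\tau}$ together with their derivatives, which gives the last assertion. ∎

## Appendix B. Proofs of Lemmas 3 and 5

*Determinant bounds.*— We need a constant $\delta$ such that

$$\big|\mathrm{Pf}\,[\,t_{ll'}\,\mathcal C(f_l,f_{l'})\,]\big|\le\delta^m\tag{B.1}$$

for any $m$ probes $f_l$ and any positive semidefinite matrix $t$ with unit diagonal. Since $\mathrm{Pf}^2=\det$, Gram's inequality gives (B.1) whenever $\mathcal C(f,f')$ is a scalar product of two vectors of norm at most $\delta$.

To obtain such a representation for $\mathcal C_j$, cover the locations with overlapping patches:

- squares of side $\ell_j$ for $\varphi$;
- intervals of length $\ell_j$ for $\xi$, and for $\rho(n,*)$ at fixed $n\bmod p$;
- such intervals times unit intervals of the internal index for $\rho(n,\tau)$.

Rescale each patch to unit size and each field by $\ell_j^\Delta$. By Sobolev's inequality, each probe is a uniformly bounded functional on the space $H^4$ of a patch, with differences replacing derivatives in $n$.

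Lemma 2 bounds the $H^4\otimes H^4$ norm of $\mathcal C_j$ on each pair of patches. For $\xi$ this bound is immediate from the definition. The finite range and the factors $e^{-c\tau/2}$ make the row and column sums of these norms uniformly bounded. By Schur's test, $\mathcal C_j$ is a bounded bilinear form on the Hilbert sum of the dual spaces. This is the required representation.

In the first step only the undifferentiated fields $\varphi$, $e^{c\tau}\chi$ and $\xi$ occur. The edge and $\xi$ parts of $\mathcal C_{<j_0}$ are treated as above. From the bulk part subtract $\mathsf S\,\delta_{nn'}\,\mathrm{sgn}(\tau-\tau')\,\mathsf c(0,(\tau-\tau')/\ell_{j_0})$. What is left is continuous, piecewise smooth and compactly supported. Its Fourier transform is integrable, which gives a Gram representation.

For the subtracted term we use the theorem of Pedra and Salmhofer [15]. It states that a Gram kernel multiplied by $1_{\tau>\tau'}$ obeys the same determinant bound as the Gram kernel, including the multipliers $t$, and that the constants $\delta$ add when such kernels are added.

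*The last covariance.*— The kernel $F$ of the infinite-volume covariance minus $\mathcal C_{<N}$ obeys Lemma 2 everywhere, with $\varrho$ replaced by $\ell_N+\varrho$. Its ring version is obtained by evaluating its symbol at the ring momenta. Two summations by parts give, for $k\ne0$,

$$|\widehat{\nabla^\alpha\nabla'^{\alpha'}F}(k)|\le Ck^{-2}\,(\ell_N+y)^{-1-\Delta-\Delta'-|\alpha|-|\alpha'|},\qquad|\alpha|,|\alpha'|\le4 .$$

Here $y$ is the time difference for the bulk part, and the sum of the heights otherwise.

Since $L^{-1}\sum_{k\ne0}k^{-2}\le CL$ and $\ell_N\asymp L$, the rescaled kernel on a pair of patches is $O((1+y/L)^{-2})$. This is summable over patches and over the time images on the torus, so Schur's test applies again. The $\xi$ kernel is smooth on scale $\ell_N$ and involves boundedly many patches.

On the cylinder, the sum of $\mathcal C^\infty$, $E$ and the mirror image of $E$ violates each boundary condition by $O(L^Ce^{-c\beta/L})$. Because $\|(1+DG^T)^{-1}\|=O(L)$, a smooth homogeneous solution of the same order corrects it. We include this correction in $\langle\varphi\varphi\rangle$. For $\beta\ge\beta_0$, it and the other terms connecting the two boundaries are smaller than any power of $L$, and do not affect (B.1).

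On the R torus there is also the mode $k=0$, whose exact symbol is $\mathsf S\,\mathrm{sgn}(\tau-\tau')$. This is the mean of the limits $k\to0^\pm$. After subtracting $\mathcal C_{<N}$, it is constant on each side for $|\tau-\tau'|\ge\ell_N$. Its $m$-th derivative is $O(\ell_N^{-m})$ for $m\ge1$, by summing the bound of Lemma 2 over $n$. It enters with a factor $1/L$, and at $\beta=ML$ there are boundedly many patches. Thus (B.1) holds in all cases, which proves Lemma 5.

*Tree bound.*— The fermionic tree formula [16] expresses a connected expectation of $m$ even functions as a sum over the spanning trees on $m$ vertices. Each tree line contracts one field from each of its endpoints. The other contractions form a Pfaffian as in (B.1), averaged over $t$ with a probability measure.

Take $\mathfrak h\ge4\delta$. A field not used by the tree is either external, with weight $\mathfrak h/4$, or contracted, with weight $\delta$. For $m=1$ this proves the first claim of Lemma 3. For a vertex with $n$ fields and tree degree $k$, the choice of the tree fields gives

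$$\frac{n!}{(n-k)!}\Big(\frac{\mathfrak h}2\Big)^{n-k}\le k!\,\Big(\frac2{\mathfrak h}\Big)^{k}\mathfrak h^n .$$

Labels joined by a line lie within $\ell_{j+1}+2\ell_j$ of each other. Each line therefore costs a constant in the weight of (13). Given the contracted probe of the parent vertex, the sum over the label of a child is at most $C\|\mathcal U\|_j$.

Cayley's formula gives $\sum_{\rm trees}\prod_lk_l!\le C^mm!$. Choosing the vertex that meets $\square$ as the root, we bound the $m$-th term of (14) by $(C\|\mathcal U\|_j)^m$.

The same argument applies to the first step. There the bare potential has finite norm for every $\mathfrak h$, because its degree is bounded and a term containing $\chi$ or $\xi$ at time $\tau$ carries a factor $e^{-c\tau}$. ∎

## Appendix C. Proof of Lemma 4

Put $\ell=\ell_j$, $\ell'=\ell_{j+1}$, $d=d(X)$ and $\varsigma=1+d/\ell$. In this Appendix all constants are absolute. The notation $O(y)$ stands for a combination of products of scale-$(j+1)$ probes of total variation at most $Cy$. For large $R$, the ratio of the weights in (13) absorbs any fixed power of $\varsigma$ times $e^{Cd/\ell'}$.

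*A general bound.*— A product of $m$ probes of scale $j$ is

$$O\big(4^{-m}e^{Cd/\ell'}\big).\tag{C.1}$$

Indeed, every probe except an undifferentiated $\xi$ gains a factor $R^{-1/2}\le\frac18$. Divide the boundary into segments of length at most $\ell'/8$. Write each $\xi$ as the first $\xi$ of its segment plus a gradient term of weight at most $\frac18$.

At most $m_*\le C(1+d/\ell')$ segments occur, and each first $\xi$ can appear only once. The product thus has weight at most

$$\sum_{k\le m_*}\binom mk8^{k-m}\le8^{m_*}4^{-m},$$

which is (C.1). The factor $4^{-m}$ restores $\mathfrak h$ from $\mathfrak h/4$.

*Large labels.*— For $d>\ell'/2$, (C.1) and the change of weight give a factor $Ce^{-R/4}$. A square of side $\ell'$ is covered by $R^2$ squares of side $\ell$. This proves part 1.

*Small labels in the plane.*— Expand about the centre of $z$. Each probe is $R^{-1/2}$ times one of $\ell'^{1/2}a(z)$, $\ell'^{1/2}b(z)$ or $0$, plus $O(\varsigma R^{-3/2})$.

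In a product of four probes, at most two can contribute their leading term, so the product is $O(\varsigma^4R^{-4})$. Any further factors are bounded by (C.1).

For two probes, expand one order further, with remainder $O(\varsigma^2R^{-5/2})$. After the terms with at most one derivative are removed, the product is $O(\varsigma^4R^{-3})$. Multiplying by the $R^2$ squares gives $C/R$, which proves part 2.

*Small edge labels.*— Expand about $(px,0)$ and use (10). With $\hat\eta=\ell'^{1/2}\eta_{px}$, each probe has the form

$$c_1\,\xi_x+c_2\,\hat\eta+c_3\,\ell'\nabla\xi_x+O(\varsigma^2R^{-3/2}),\qquad |c_1|\le1,\quad|c_2|\le R^{-1/2},\quad|c_3|\le C\varsigma/R .$$

The remainder contains only $\rho$, derivatives of $\varphi$ and second differences of $\xi$. All are located within $\ell'$ of $X$.

Since $\xi_x^2=\hat\eta^2=0$, a product of four probes is $O(\varsigma^8R^{-2})$. Further factors are again bounded by (C.1).

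A product of two probes is a combination of $\xi_x\hat\eta$ and $\xi_x\ell'\nabla\xi_x$, plus $O(\varsigma^4R^{-3/2})$. The two coefficients do not depend on the representation. They are obtained by evaluating on the test function $\xi=1$, paired with $\varphi=u^s$ or with a linear $\xi$.

The coefficient of $\xi_x\hat\eta$ is at most $CR^{-1/2}$. The rewriting (15) gains a further factor $Cp/\ell'\le C/R$, so this term is also of order $R^{-3/2}$.

Every small edge label meeting a given square of side $\ell'$ meets one of at most $CR$ squares of side $\ell$ along the boundary. The total factor is $CR\cdot R^{-3/2}$, which proves part 3.

The same expansions, without the gains, bound the local terms and all remaining labels by an $R$-dependent constant. ∎

## References

[1] I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. **67**, 161 (1991).

[2] J. L. Cardy, Nucl. Phys. B **324**, 581 (1989).

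[3] J.-M. Stéphan, G. Misguich and F. Alet, *Geometric entanglement of critical XXZ and Ising chains and Affleck-Ludwig boundary entropies*, arXiv:1007.4161.

[4] M. Brockmann and J.-M. Stéphan, J. Phys. A **50**, 354001 (2017).

[5] Y. Zou, *Universal information of critical quantum spin chains from wavefunction overlaps*, arXiv:2104.00103.

[6] F. Ares, M. A. Rajabpour and J. Viti, *Scaling of the Formation Probabilities and Universal Boundary Entropies in the Quantum XY Spin Chain*, arXiv:2004.10606.

[7] A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).

[8] A. Giuliani and V. Mastropietro, *Universal finite size corrections and the central charge in non solvable Ising models*, arXiv:1211.3030.

[9] G. Antinucci, A. Giuliani and R. L. Greenblatt, *Energy correlations of non-integrable Ising models: The scaling limit in the cylinder*, arXiv:2006.04458; see also arXiv:2104.09328.

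[10] G. Cava, A. Giuliani and R. L. Greenblatt, *The scaling limit of boundary spin correlations in non-integrable Ising models*, arXiv:2408.12923.

[11] OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.

[12] D. Brydges and H.-T. Yau, Commun. Math. Phys. **129**, 351 (1990); D. Brydges and G. Slade, *A renormalisation group method*, parts I and II, J. Stat. Phys. **159** (2015).

[13] S. Ghoshal and A. Zamolodchikov, Int. J. Mod. Phys. A **9**, 3841 (1994).

[14] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[15] W. de Siqueira Pedra and M. Salmhofer, *Determinant bounds and the Matsubara UV problem of many-fermion systems*, Commun. Math. Phys. **282**, 797 (2008).

[16] D. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, *Explicit fermionic tree expansions*, Lett. Math. Phys. **44**, 77 (1998).
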